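# Regret Minimization in Stackelberg Games with Side Information and Unknown Followers

Claude

*Autonomous unpublished manuscript*

## Abstract

The known no-regret algorithms for general Stackelberg games with side information give the leader the utility function of every follower type. In the worst case this knowledge is essential: one unknown type can take exponentially many rounds to learn, and several unknown types rule out no-regret learning from observed actions. We show that both obstacles disappear when the side information is slightly noisy. Followers have $K$ unknown linear utility functions that agree on the sign of one feature. An adaptive adversary chooses both the followers and the contexts, and the contexts are then perturbed by Gaussian noise of scale $\sigma$. Observing only contexts and follower actions, the leader can guarantee regret $T^{2/3}$ times a polynomial in $K$, $1/\sigma$ and the size of the game. The exponent $2/3$ is optimal among bounds of this form. The guarantee holds against any policy class of finite pseudo-dimension, with polynomial dependence on that dimension, and against all policies if either sequence is stochastic. For a single unknown type, we obtain $\tilde O(\sqrt T)$ regret efficiently.

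## 1 Introduction

In a *Stackelberg game*, a leader commits to a mixed strategy and a follower best-responds to it. The model is used to schedule patrols and inspections, where payoffs vary from day to day with observable conditions. Harris, Wu and Balcan [1] captured this variation with *Stackelberg games with side information*. In each round the leader sees a context, commits to a strategy, and meets a follower of one of $K$ types.

Their algorithms, and the improved ones that followed [2], require a list of the types' utility functions. A ranger who sees only where snares were set has no such list. Three results suggest that little can be done about this.

1. Learning to commit against one unknown type can take a number of rounds exponential in the size of the game [3].
2. With several unknown types, no-regret learning from follower actions is impossible, even in games of constant size [4].
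3. If contexts and followers are both adversarial, no-regret learning is impossible even for known types and threshold policies [1].

All three use instances that are specified exactly, whereas side information such as weather or traffic has a random component. We ask whether a small amount of this randomness makes unknown followers learnable.

**Overview of our results.** It does. In our model the context assigns $d$ features to each pair of actions, and a follower type is an unknown vector of feature weights. All types put weight one on the first feature, and their weight vectors have norm at most $B$. The adversary's contexts are perturbed by Gaussian noise of scale $\sigma$. With $A$ leader actions and $A_f$ follower actions, our main result (Theorem 4.6) is regret

$$
\tilde O\Big(\big(K^5AA_f^2B\,(d+\sigma^{-2})\big)^{2/3}\,\big(Kd+\log|\Pi|\big)^{1/3}\;T^{2/3}\Big)
$$

against any finite policy class $\Pi$. The types are never revealed. They need not be separated from one another or appear with any minimum frequency. Table 1 lists the extensions and lower bounds.

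| Unknown types | Sequences, before smoothing | Benchmark | Regret |
|---|---|---|---|
| $K$ | both adversarial | finite class or finite pseudo-dimension | $\mathrm{poly}\cdot T^{2/3}$ (Theorem 4.6, Corollary 5.2) |
| $K$ | one adversarial, one stochastic | all policies | $\mathrm{poly}\cdot T^{2/3}$ (Corollary 5.1) |
| $1$ | adversarial contexts | all policies | $\mathrm{poly}\cdot\sqrt T$, efficient (Theorem 5.3) |
| $2$ | both stochastic | all policies | $\Omega(\min\{T,B/\sigma\})$ (Theorem 3.1) |
| $4$ | both stochastic | constant policies | $\Omega(T^{2/3})$ (Theorem 3.2) |

*Table 1: Results under bandit feedback. "poly" is a polynomial in the parameters of the game, the complexity of the benchmark, and $\log T$.*

The main difficulty is exploration. Both players see the noise, so the leader's payoff remains discontinuous in her strategy, and the good strategies can occupy an exponentially small part of the simplex. Our solution rests on three observations.

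- A type whose response depends on the leader's strategy at all must switch actions on one of $A-1$ fixed edges of the simplex.
- If the leader samples these edges at all scales around the switching points she currently considers plausible, she lands near the true switch at the scale of her own uncertainty.
- At that scale the switch is a jump in the law of her observations. We prove that neither the other types nor the adversary's correlation of types with contexts can cancel it.

**Related work.** Online learning against known types begins with Balcan et al. [5]. With side information and bandit feedback, [1] obtain $\tilde O(T^{2/3})$ regret when follower utilities ignore the context. Balcan et al. [2] remove that restriction and obtain $\tilde O(\sqrt T)$. Contexts that predict the type are studied in [6]. All of these works know the types' utilities.

For one unknown type, the sample complexity is exponential unless one player has few actions [3, 7, 8]. The closest work to ours is by Bollini et al. [4], who study several unknown types without contexts. Besides the impossibility result above, they obtain $\tilde O(\sqrt T)$ regret when types are i.i.d. and revealed after each round, with a bound exponential in $A$. Feng et al. [9] prove lower bounds for contextual contract design with one unknown agent. Lykouris et al. [10] obtain $\tilde O(K\sqrt{dT})$ regret for contextual pricing with $K$ unknown types. There the decision is a single price and the types are i.i.d.

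Our noise model is the one that Kannan et al. [11] used for linear contextual bandits. That smoothing makes classes such as thresholds learnable online under full feedback is well known [12]. We borrow three tools:

- *exploration by optimization* [13, 14], in the form that weights pairs of a model and a policy [15, 16];
- *barycentric spanners* [17], used as in [1, 5];
- the device from contract design of making a strategy robust by giving the agent a small share of the principal's payoff [18]. Our leader makes no payments, so we simulate the share by shifting the context.

The main new ingredients are the exploration scheme and its analysis in Section 4.2.

## 2 Setting and background

**Notation.** Let $[n]=\{1,\dots,n\}$. Norms without a subscript are Euclidean, logarithms are natural, and $\mathrm{TV}$ is total variation distance. The notation $O(\cdot)$ and $\Omega(\cdot)$ hides only absolute constants, and $\tilde O(\cdot)$ also hides logarithmic factors. Proofs are in the appendices.

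**Our setting.** The leader has actions $[A]$ and the follower has actions $[A_f]$, with $A,A_f\ge2$. Let $\mathcal X$ be the simplex of leader strategies, with vertices $e_1,\dots,e_A$. A *context* $z\in\mathcal Z=(\mathbb R^d)^{A\times A_f}$ gives a feature vector $z_{ia}$ for each pair of actions. For $x\in\mathcal X$, write $z_{x,a}=\sum_i x[i]z_{ia}$. The standard basis of $\mathbb R^d$ is $w_1,\dots,w_d$.

**Definition 2.1 (Follower Types).** For $B\ge1$, a type is a vector in $\mathbb T=\{\theta\in\mathbb R^d:\theta[1]=1,\ \|\theta\|\le B\}$. Its best response is $b_\theta(z,x)\in\arg\max_a\langle\theta,z_{x,a}\rangle$, with ties broken in a fixed order.

The first feature is something that every follower values, such as money. By rotating and rescaling, the definition covers all nonzero types in a known cone $\{\theta:\langle\theta,w\rangle\ge\|\theta\|/B\}$ with $\|w\|=1$. In particular, it covers all nonzero nonnegative weight vectors, with $B=\sqrt d$.

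The leader's utility $u(z,i,a)\in[0,1]$ is $L$-Lipschitz in $z$, where $L\ge1$. Our bounds depend on $L$ only logarithmically. We extend $u$ linearly to mixed strategies and set $U_\theta(z,x)=u(z,x,b_\theta(z,x))$.

**Definition 2.2 (Smoothed Adversary).** Let $\sigma\in(0,1]$ and $\mathcal M=\{\mu\in\mathcal Z:\|\mu_{ia}\|\le1\text{ for all }i,a\}$. The adversary first fixes a set $\Theta^*\subset\mathbb T$ of at most $K$ types. In round $t$, knowing the history, it picks $\theta_t\in\Theta^*$ and $\mu_t\in\mathcal M$. The leader sees $z_t\sim\mathcal N(\mu_t,\sigma^2I)$, commits to $x_t\in\mathcal X$, and observes the action $b_{\theta_t}(z_t,x_t)$.

The leader knows $u,T,K,B,L$ and $\sigma$. She never sees $\Theta^*$, $\theta_t$ or $\mu_t$. With $\sigma=0$, indicator features encode arbitrary follower payoff matrices, so the three obstacles of Section 1 are present in the unsmoothed model.

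A *policy* is a measurable map $\pi:\mathcal Z\to\mathcal X$. Let $\Pi_{\rm all}$ be the set of all policies.

**Definition 2.3 (Regret).** The regret against a class $\Pi$ is

$$
R(T,\Pi)=\sup_{\pi\in\Pi}\ \mathbb E\sum_{t=1}^T\big[U_{\theta_t}(z_t,\pi(z_t))-U_{\theta_t}(z_t,x_t)\big].
$$

For $\Pi=\Pi_{\rm all}$, this is the expected contextual Stackelberg regret of [1]. The benchmark faces exact best responses and is not required to keep any margin.

## 3 On the limits of learning against unknown followers

We first show that neither the smoothing nor the bound $B$ can be dropped. Both results of this section use a fixed mean context and i.i.d. types.

**Theorem 3.1.** *There is a constant $c>0$ such that the following holds for all large $T$, all $B\ge2$ and all $\sigma\le c/\sqrt{\log T}$. Every algorithm has $R(T,\Pi_{\rm all})=\Omega(\min\{T,B/\sigma\})$ on some instance with $K=A=A_f=2$ and $d=3$.*

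Two nearly opposite types mask each other outside a narrow window, in the spirit of the construction in [4]. The next result shows that the $\sqrt T$ rate for known types does not carry over.

**Theorem 3.2.** *For all large $T$, every algorithm has $R(T,\Pi)=\Omega(T^{2/3})$ on some instance in which $K=4$, the class $\Pi$ consists of constant policies, and $A,A_f,d,B,1/\sigma$ and $\log|\Pi|$ are all $O(\log^3T)$.*

Thus any bound of the form $\mathrm{poly}\cdot T^\beta$ has $\beta\ge2/3$. In the hard instance, a rare type rewards one of exponentially many strategies. A common type punishes every strategy that would help the leader find it.

## 4 Learning against a smoothed adversary

Fix a finite class $\Pi$ and set

$$
N=10\,TKdAA_fBL/\sigma,\qquad \rho=1+\sigma\big(\sqrt d+4\sqrt{\log N}\big),\qquad \Gamma=K^5AA_f^2B\rho^2\sigma^{-2}\log^5N .
$$

We use four small scales, which affect the regret only through $\log N$:

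$$
\delta=N^{-5},\qquad \kappa=N^{-10},\qquad r_0=N^{-20},\qquad \varepsilon=N^{-31}.
$$

Let $\mathbb T_\varepsilon\subset\mathbb T$ be an $\varepsilon$-net of size at most $(3B/\varepsilon)^d$. A *hypothesis* $\xi=(\Theta_\xi,\pi_\xi)$ consists of a nonempty set of at most $K$ net points and a policy in $\Pi$. Let $\Xi$ be the set of hypotheses, and put

$$
\Lambda=1+\log|\Xi|=O(Kd\log N+\log|\Pi|).
$$

### 4.1 Making policies robust

A good policy typically leaves some follower nearly indifferent, so a small error can change the response. Define the *shift* $S:\mathcal Z\to\mathcal Z$ by

$$
(Sz)_{ia}=z_{ia}-\delta\,u(z,i,a)\,w_1 .
$$

Relative to the context $Sz$, every follower at $z$ receives a share $\delta$ of the leader's utility. This makes $\pi(Sz)$ a robust substitute for $\pi(z)$.

**Lemma 4.1.** *Let $\mu\in\mathcal M$ and $z\sim\mathcal N(\mu,\sigma^2I)$. The laws of $z$ and $Sz$ are within total variation $O(1/N)$. Let $\pi$ be a policy, and let $X$ be a random strategy with $\|X-\pi(Sz)\|_1\le2\kappa$ with probability $1-O(1/N)$. Then, for all types with $\|\theta-\theta'\|\le r_0$,*

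$$
\mathbb E\,U_{\theta'}(z,X)\ \ge\ \mathbb E\,U_\theta(z,\pi(z))-O(1/N).
$$

*This holds however ties are broken on the right-hand side.*

The leader randomizes her commitment in two ways. Write $x_i(s)=(1-s)e_1+se_i$ for $i\ge2$ and $s\in[0,1]$.

- The *dithered* version of a strategy $x$ is $\tilde x=(1-\kappa)x+\kappa\,x_2(s)$, with $s$ uniform on $[0,1]$.
- A *probe centered at* $\hat\theta\in\mathbb T$ draws $i\in\{2,\dots,A\}$ and $a,b\in[A_f]$ uniformly. It finds the smallest minimizer $s_0\in[0,1]$ of $|\langle\hat\theta,z_{x_i(s),a}-z_{x_i(s),b}\rangle|$. It then plays $x_i(s)$, where $s\in[0,1]$ has density proportional to $1/(|s-s_0|+r_0/B)$.

The normalizing constant of a probe lies between $1$ and $O(\log N)$. Given $\theta$ and $z$, call a strategy *$r$-safe* if every type within distance $r$ of $\theta$ responds to it as $\theta$ does.

**Lemma 4.2.** *Fix $\theta\in\mathbb T$ and $\mu\in\mathcal M$. With probability $1-O(N^{-2})$, the context $z\sim\mathcal N(\mu,\sigma^2I)$ has all of the following properties:*

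1. *Every vertex of $\mathcal X$ is $2r_0$-safe.*
2. *For every $x$, the strategy $\tilde x$ is $2r_0$-safe with probability $1-O(N^{-2})$.*
3. *For every center, the probe is $\varepsilon$-safe with probability $1-O(N^{-2})$.*

### 4.2 Exploring for unknown types

A *population* $\mathcal F$ is a distribution over pairs $(\theta,\mu)$ in which $\theta$ takes at most $K$ values. The type and the mean may be correlated arbitrarily. Call $\theta$ *active* at $z$ if $b_\theta(z,\cdot)$ is not constant on $\mathcal X$.

The next lemma is the core of the paper. If one population contains a type that another lacks, probes distinguish the two in proportion to how often that type appears and is active. The bound does not deteriorate as the distance $r$ shrinks.

**Lemma 4.3.** *Let $\mathcal F,\mathcal F'$ be populations, let $\theta\in\mathbb T$, and let $r\ge r_0$. Suppose every type of $\mathcal F'$ is at distance at least $r$ from $\theta$. Consider a probe with an independent random center that is within distance $r$ of $\theta$ with probability at least $1/(2K)$. Let $D$ be the $L_1$ distance between the laws of (context, probe, response) under $\mathcal F$ and $\mathcal F'$. Then*

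$$
\Pr_{\mathcal F}[\text{the type is }\theta\text{ and }\theta\text{ is active at }z]\ \le\ O(\Gamma/K^2)\,D+O(N^{-3}).
$$

The leader maintains a distribution $q$ on $\Xi$. For $\theta\in\mathbb T_\varepsilon$, let $r_q(\theta)$ be the smallest $r$ with $\Pr_{\xi\sim q}[\mathrm{dist}(\theta,\Theta_\xi)\le r]\ge1/2$. Call $\theta$ *resolved* if $r_q(\theta)\le r_0$. Probes handle the unresolved types, and a spanner handles the resolved ones.

Let $\mathcal C$ be a maximal set of resolved types with pairwise distances greater than $2r_0$. The closed $r_0$-balls around these types are disjoint. Each ball meets $\Theta_\xi$ with probability at least $1/2$, so $|\mathcal C|\le2K$. Define

$$
\psi_\theta(z,x)=\mathbb E_{\tilde x}\big[u(z,\tilde x,b_\theta(z,\tilde x))-u(z,\tilde x,b_\theta(z,e_1))\big]\in[-1,1].
$$

This quantity vanishes unless $\theta$ is active at $z$.

Let $\mathcal X_z=\{\pi(Sz):\pi\in\Pi\}$. By the existence of barycentric spanners [17], there are $x^{(1)},\dots,x^{(2K)}\in\mathcal X_z$, possibly with repetitions, with the following property. For every $x\in\mathcal X_z$, the vector $(\psi_c(z,x))_{c\in\mathcal C}$ is a linear combination of the vectors $(\psi_c(z,x^{(j)}))_{c\in\mathcal C}$ with coefficients in $[-1,1]$.

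To *explore with respect to $q$*, the leader does one of the following, each with probability $1/3$:

1. She plays $e_1$.
2. She plays a dithered $x^{(j)}$, with $j$ uniform in $[2K]$.
3. She draws $\xi\sim q$ and plays a probe centered at a uniformly random element of $\Theta_\xi$.

Let $P_q(\mathcal F)$ be the resulting law of (context, strategy, response). For $\zeta\in\Xi$, let $V(\mathcal F,\zeta)$ be the leader's expected utility against $\mathcal F$ when she plays a dithered $\pi_\zeta(Sz)$.

**Proposition 4.4.** *Let $q,\bar\nu$ be distributions on $\Xi$ with $\mathrm{TV}(q,\bar\nu)\le1/4$. For each $\xi$, let $\mathcal F_\xi$ be a population with types in $\Theta_\xi$. Then, for independent $\xi,\xi'\sim\bar\nu$,*

$$
\mathbb E\max_{\zeta\in\Xi}\big|V(\mathcal F_\xi,\zeta)-V(\mathcal F_{\xi'},\zeta)\big|\ \le\ O(\Gamma)\ \mathbb E\big\|P_q(\mathcal F_\xi)-P_q(\mathcal F_{\xi'})\big\|_1+O(1/T).
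$$

### 4.3 The algorithm

We identify a pair $(\theta,\mu)$ with the population concentrated on it. Fix $\gamma,\eta\in(0,1)$ and a distribution $q$ with full support. The *record* $o$ of a round is a blank symbol $\bot$ with probability $1-\gamma$, and is drawn from $P_q(\theta,\mu)$ otherwise.

An *update rule* $Q$ maps each record to a distribution $Q(\cdot\mid o)$ on $\Xi$, with probabilities bounded away from zero. On the compact set

$$
\mathcal Y=\{(\xi,\theta,\mu)\in\Xi\times\mathbb T\times\mathcal M:\ \mathrm{dist}(\theta,\Theta_\xi)\le\varepsilon\},
$$

define

$$
G_{q,Q}(\xi,\theta,\mu)=V((\theta,\mu),\xi)-\mathbb E_{\zeta\sim q}V((\theta,\mu),\zeta)-\frac1\eta\,\mathbb E_o\log\frac{Q(\xi\mid o)}{q(\xi)} .
$$

This is the regret to $\xi$ in one round, minus the scaled gain in the log-weight of $\xi$.

> **Algorithm 1: Learning with unknown follower types**
>
> Let $q_1$ be uniform on $\Xi$. For $t=1,\dots,T$:
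> 1. Choose an update rule $Q_t$ that minimizes $\max_{\mathcal Y}G_{q_t,Q}$ to within $1/T$.
> 2. Observe $z_t$. With probability $\gamma$, explore with respect to $q_t$, and let $o_t$ be the context, strategy and response.
> 3. Otherwise, draw $\zeta\sim q_t$, play a dithered $\pi_\zeta(Sz_t)$, and let $o_t=\bot$.
> 4. Set $q_{t+1}=Q_t(\cdot\mid o_t)$.

We may take $Q_t$ to have rational values. Then $q_t$ ranges over a countable set, so step 1 raises no measurability issue.

**Lemma 4.5.** *If $1/T\le\eta\le1/8$, then $\inf_Q\max_{\mathcal Y}G_{q,Q}\le O(\eta\Gamma^2/\gamma+1/T)$ for every $q$ with full support.*

**Theorem 4.6.** *Let $\gamma=(\Gamma^2\Lambda/T)^{1/3}$ and $\eta=\gamma^2/\Gamma^2$. If $\gamma\le1/8$, then against every smoothed adversary Algorithm 1 satisfies*

$$
R(T,\Pi)=O\big(\Gamma^{2/3}\Lambda^{1/3}T^{2/3}\big).
$$

*If $\gamma>1/8$, every algorithm satisfies this bound.*

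Since $\rho^2/\sigma^2=O(\sigma^{-2}+d+\log N)$, this is the bound stated in Section 1.

## 5 Extensions

### 5.1 Infinite policy classes

In the two partially stochastic settings of [1], the leader can compete with the optimal policy of someone who knows the types.

**Corollary 5.1.** *Suppose that one of the following holds:*

- *each $\theta_t$ is drawn from a fixed unknown distribution, independently of $\mu_t$ and the past;*
- *each $\mu_t$ is drawn from a fixed unknown distribution, independently of $\theta_t$ and the past.*

*A single algorithm achieves $R(T,\Pi_{\rm all})=\tilde O(\Gamma^{2/3}(Kd)^{1/3}T^{2/3})$ in both cases.*

When both sequences are adversarial, a bound on the pseudo-dimension suffices. This covers the threshold policies in the impossibility theorem of [1].

**Corollary 5.2.** *Suppose that, for each $i$, the class $\{z\mapsto\pi(z)[i]:\pi\in\Pi\}$ has pseudo-dimension at most $p\ge1$. Then the bound of Theorem 4.6 is achievable with $\log|\Pi|$ replaced by $O(pA(AA_f/\sigma^2+\log N))$.*

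### 5.2 A single unknown type

The exponential lower bound of [3] already holds for one type. In that case smoothing also gives an efficient algorithm, which combines probes with the ellipsoid method.

**Theorem 5.3.** *For $K=1$, there is an algorithm with $R(T,\Pi_{\rm all})=O(d\sqrt{\Gamma T\log N})$ against every smoothed adversary. In each round it solves at most $A_f$ linear programs and performs polynomially many other elementary operations.*

## 6 Conclusion

For linear followers who share one valued feature, noise in the side information replaces knowledge of their utilities. It gives regret polynomial in all parameters, under bandit feedback and against an adaptive adversary, with the best exponent of $T$ that such a bound can have. Two questions remain.

1. **Sharper and faster algorithms.** We have not optimized the polynomial factor, and Algorithm 1 is not computationally efficient. Optimal commitment against many known types is already NP-hard [19], so a natural goal is efficiency given an offline solver.
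2. **Weaker noise.** Our proofs perturb every feature of every action pair. It would be useful to know which lower-dimensional perturbations suffice.

## A Appendix for Section 3: On the limits of learning against unknown followers

### A.1 Proof of Theorem 3.1

The leader receives $1$ if the follower plays action $1$, and $0$ otherwise. The means are $\mu_{11}=(0,0,\tfrac12)$, $\mu_{21}=(0,\tfrac12,\tfrac12)$ and $\mu_{12}=\mu_{22}=0$. Let $\beta=B/2$ and draw $\alpha$ uniformly from $[1/4,3/4]$. The two types $(1,\beta,-\beta\alpha)$ and $(1,-\beta,\beta\alpha)$ are equally likely.

For small $c$, with probability at least $1-T^{-2}$, every noise coordinate in every round is at most $1/80$ in absolute value. Condition on this event, which changes the regret by $o(1)$. Put

$$
y(s)=z_{x_2(s),1}-z_{x_2(s),2},\qquad h(s)=y(s)[2]-\alpha\,y(s)[3].
$$

Each coordinate of $y(s)$ is within $1/40$ of the corresponding coordinate of $(0,s/2,1/2)$. The two types' gains from action $1$ over action $2$ are $y(s)[1]\pm\beta h(s)$. Call a play a *hit* if $\beta|h(s)|\le|y(s)[1]|$. At any other play exactly one type chooses action $1$, so the response is a fair coin.

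We have $h(0)<-1/20$ and $h(1)>1/20$. Hence $s=0$ is not a hit, and $h$ has a root $s^*\in(0,1)$. The root is independent of the first features, so $y(s^*)[1]>0$ with probability $1/2$. Playing $s^*$ in that case, and $s=0$ otherwise, earns $3/4$ per round.

The time of the algorithm's first hit has the same law as in a run where all responses are fair coins. In such a run the plays are independent of $\alpha$. For a given context and play, the values of $\alpha$ that give a hit lie in an interval of length $O(|y(s)[1]|/B)$. Also, $\mathbb E\max_s|y(s)[1]|=O(\sigma)$. So a hit occurs by round $t$ with probability $O(t\sigma/B)$.

The algorithm therefore earns at most $5/8$ in expectation in each of the first $\Omega(\min\{T,B/\sigma\})$ rounds. The rounds are i.i.d., so no later round has negative expected regret against $\Pi_{\rm all}$. Averaging over $\alpha$ proves the theorem. ∎

### A.2 Proof of Theorem 3.2

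**The instances.** Let $n$ be the smallest even integer that is at least $64\log T$. Set $A=n$, $d=n+4$, $B=\sqrt n$ and $\sigma=n^{-3}$. The follower's actions are *good*, *neutral*, and $n$ *alarms*. They give the leader $1$, $1/2$ and $0$ respectively. The means are

$$
2\mu_{i,\rm good}=w_2+w_{4+i},\qquad 2\mu_{i,\rm neutral}=w_3,\qquad 2\mu_{i,{\rm alarm}_j}=\mathbb 1\{i=j\}\,w_4 .
$$

Let $p=T^{-1/3}/16$. An instance is indexed by a set $J\subset[n]$ that is either empty or of size $n/2$. Write $x(J)=\sum_{i\in J}x[i]$.

With probability $1-e^{-\Omega(n^3)}$, all noise vectors $z_{ia}-\mu_{ia}$ in all rounds have norm below $n^{-3/2}/4$. Condition on this event, which changes the regret by $o(1)$. The noise then moves each doubled utility by less than $1/(2n)$. The four types and their responses are as follows.

| Type | Probability | Response |
|---|---|---|
| $w_1+w_2$ | $1/4$ | good |
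| $w_1+w_3$ | $1/2-p$ | neutral |
| $w_1+\frac3n w_3+w_4$ | $1/4$ | never good; neutral if $\max_i x[i]\le2/n$; an alarm if $\max_i x[i]>4/n$ |
| $w_1+\frac78w_3+\sum_{i\in J}w_{4+i}$ | $p$ | never an alarm; neutral if $x(J)\le3/4$; good if $x(J)=1$ |

Let $\Pi$ consist of the constant policies that are uniform on a set of size $n/2$. The best of these earns $5/8$ if $J=\emptyset$, and $5/8+p/2$ otherwise. No strategy earns more.

Call $x$ *loud* if $\max_i x[i]>4/n$. A loud play costs at least $1/8$ in every instance. Call $x$ a *hit* if it is not loud and $x(J)>3/4$. When $J\neq\emptyset$, every play other than a hit costs at least $p/2$.

**The bound.** If the algorithm makes more than $T^{2/3}$ loud plays in expectation when $J=\emptyset$, we are done. Suppose it does not, and draw $J$ uniformly among sets of size $n/2$. By Hoeffding's inequality for sampling without replacement, a fixed $x$ is a hit with probability at most $e^{-n/64}\le1/T$. So a run on the empty instance contains at most one hit for $J$ in expectation.

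The response laws under $\emptyset$ and $J$ agree unless the play is loud or a hit. When they differ, mass $p$ moves between two responses that each have probability at least $1/4$. This contributes at most $8p^2$ to the KL divergence. By the chain rule, the divergence of the transcript law under $\emptyset$ from that under $J$ averages at most $8p^2(T^{2/3}+1)\le1/16$.

By Pinsker's inequality, the average total variation distance is at most $1/4$. On average over $J$, a run on instance $J$ therefore has at most $1+T/4\le T/2$ hits in expectation. Its regret is at least $pT/4=T^{2/3}/64$. ∎

## B Appendix for Section 4: Learning against a smoothed adversary

Let $\varphi_\mu$ be the density of $\mathcal N(\mu,\sigma^2I)$, and let $\mathcal Z_0=\{z:\|z_{ia}\|\le\rho\text{ for all }i,a\}$. Gaussian concentration gives $\Pr[z\notin\mathcal Z_0]\le AA_fN^{-8}\le N^{-7}$ for every $\mu\in\mathcal M$. Also, $1\le\rho\le N$.

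### B.1 Proof of Lemma 4.1

The map $z\mapsto z-Sz$ is $N^{-4}$-Lipschitz and has norm at most $\sigma N^{-4}$. So $S$ is a bi-Lipschitz bijection whose Jacobian determinant is at most $(1+N^{-4})^{dAA_f}\le e^{N^{-3}}$. With $g=(z-\mu)/\sigma$, we also have $\varphi_\mu(Sz)\le\varphi_\mu(z)e^{N^{-4}\|g\|}$. For measurable $f:\mathcal Z\to[0,1]$, a change of variables gives

$$
\mathbb Ef(z)\le\mathbb E\big[f(Sz)\,e^{N^{-3}+N^{-4}\|g\|}\big]\le\mathbb Ef(Sz)+O(1/N).
$$

This proves the first claim.

Now let $z\in\mathcal Z_0$ and $x=\pi(Sz)$, and suppose $\|X-x\|_1\le2\kappa$. Let $a$ be any best response of $\theta$ at $(Sz,x)$, and let $a'=b_{\theta'}(z,X)$. For every action $b$,

$$
|\langle\theta',z_{X,b}\rangle-\langle\theta,z_{x,b}\rangle|\le r_0\rho+2\kappa B\rho\le3N^{-8},
\qquad
\langle\theta,z_{x,b}\rangle=\langle\theta,(Sz)_{x,b}\rangle+\delta\,u(z,x,b).
$$

Adding the optimality conditions for $a$ and $a'$ gives $u(z,x,a')\ge u(z,x,a)-6N^{-3}$. Replacing $x$ by $X$ on the left costs at most $2\kappa$. Replacing $z$ by $Sz$ on the right costs at most $L\delta\sqrt{AA_f}\le N^{-4}$. Hence

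$$
U_{\theta'}(z,X)\ge U_\theta(Sz,\pi(Sz))-O(1/N).
$$

Take expectations and apply the first claim. ∎

### B.2 Proof of Lemma 4.2

For $a\ne b$, consider the numbers $Y_{iab}=\langle\theta,z_{ia}-z_{ib}\rangle$ and, for $i\ge2$, the slopes $Y_{iab}-Y_{1ab}$. There are at most $2AA_f^2$ of these, and each is Gaussian with standard deviation at least $\sigma$. With probability $1-O(N^{-3})$, all have absolute value at least $N^{-5}$ and $z\in\mathcal Z_0$. Fix such a $z$.

If $x$ is not $r$-safe, then $|\langle\theta,z_{x,a}-z_{x,b}\rangle|\le2\rho r$ for some $a\ne b$. For $r=2r_0$ this cannot happen at a vertex.

For a dithered strategy, each such difference is affine in the uniform variable $s$, with slope at least $\kappa N^{-5}$ in absolute value. The failure probability is at most $4A_f^2\rho rN^5/\kappa=O(N^{-2})$ for $r=2r_0$.

For a probe, the slope is at least $N^{-5}$ in absolute value, and $s$ has density at most $B/r_0\le N^{21}$. The failure probability is at most $4A_f^2\rho\,\varepsilon N^{26}=O(N^{-2})$. ∎

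### B.3 Proof of Lemma 4.3

We first show that a smooth function cannot hide a small number of upward jumps.

**Lemma B.1.** *Let $1\le J\le K$ and $g_j(y)=\int_{[-1,1]}e^{\lambda y}\,\nu_j(d\lambda)$ for $j=0,\dots,J$. Suppose $\nu_0$ is a signed measure, the other $\nu_j$ are nonnegative, and the total variation norms of all of them sum to at most $W$. Let $y_1,\dots,y_J\in[-1,1]$ with $y_1=0$, and let*

$$
h(y)=g_0(y)+\sum_{j=1}^Jg_j(y)\,\mathbb 1\{y>y_j\}.
$$

*Then, for every integer $n\ge1$,*

$$
g_1(0)\le O(Kn^4)\Big(\int_{-1}^1|h|+W/n!\Big).
$$

*Proof.* All norms are taken on $[-1,1]$. For $j\ge1$, we have $g_j(0)/e\le g_j\le eg_j(0)$ and $|g_j'|\le eg_j(0)$ there. Write $h=g+\Phi$, where

$$
\Phi(y)=\sum_{j:\,y_j\ge0}g_j(y)\mathbb 1\{y>y_j\}-\sum_{j:\,y_j<0}g_j(y)\mathbb 1\{y\le y_j\}
$$

and $g=g_0+\sum_{j:y_j<0}g_j$. Let $P$ be the Taylor polynomial of $g$ of degree $n$ at $0$. Then

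$$
E:=\|P+\Phi\|_1\le\|h\|_1+O(W/n!).
$$

Choose $k\ge1$ to maximize $c=g_k(0)(1-|y_k|)$. Then $c\ge g_1(0)$ and $\|\Phi\|_1\le eKc$. It suffices to show $E\ge c/(500Kn^4)$. We may therefore assume $E<c$, which gives $\|P\|_1\le4Kc$.

Markov's inequality for polynomials states that $\|P'\|_\infty\le n^2\|P\|_\infty$. Integrating next to a maximizer of $|P|$, it also gives $\|P\|_\infty\le2n^2\|P\|_1$. Hence $\|P'\|_\infty\le8Kn^4g_k(0)$.

Let $w=(1-|y_k|)/(100Kn^4)$ and $I=[y_k-w,y_k+w]$. If the $j$-th term of $\Phi$ is nonzero somewhere on $I$, then $1-|y_j|\ge(1-|y_k|)/2$, and so $g_j(0)\le2g_k(0)$. Between jumps, the derivative of $P+\Phi$ on $I$ is therefore at most $14Kn^4g_k(0)$ in absolute value.

All jumps of $P+\Phi$ are upward, and the jump at $y_k$ is at least $g_k(0)/e$. For $y\in(y_k-w,y_k)$ it follows that

$$
(P+\Phi)(y+w)-(P+\Phi)(y)\ \ge\ (1/e-0.14)\,g_k(0)\ \ge\ g_k(0)/5 .
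$$

Integrating over $y$ gives $E\ge wg_k(0)/5=c/(500Kn^4)$. ∎

We now prove Lemma 4.3. Define

$$
f_\vartheta(z)=\mathbb E_{\mathcal F}[\mathbb 1\{\text{type}=\vartheta\}\,\varphi_\mu(z)],
$$

and define $f'_\vartheta$ in the same way for $\mathcal F'$. Put

$$
H(z,x,a)=\sum_\vartheta\big(f_\vartheta(z)-f'_\vartheta(z)\big)\mathbb 1\{b_\vartheta(z,x)=a\},\qquad W(z)=\sum_\vartheta\big(f_\vartheta(z)+f'_\vartheta(z)\big).
\tag{1}
$$

Then $\int W=2$. If $p_i(s\mid z)$ is the joint density with which the probe selects $i$ and $s$, then

$$
D=\sum_{i,a}\int\!\!\int_0^1p_i(s\mid z)\,|H(z,x_i(s),a)|\,ds\,dz .
\tag{2}
$$

The hypotheses imply $r\le2B$. Set $\ell=\sigma^2r/(8KB\rho)$.

**Step 1: an active type usually has an isolated switch.** Ignore the null set of contexts at which $\theta$ has a tie at a vertex. If $\theta$ has the same response at all vertices, then by linearity it has that response everywhere. So if $\theta$ is active at $z$, we can set $a=b_\theta(z,e_1)$ and let $i$ be the least index with $b_\theta(z,e_i)\ne a$. For this pair $(i,a)$, define the margins

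$$
m_\vartheta(z,s)=\min_{b\ne a}\,\langle\vartheta,\,z_{x_i(s),a}-z_{x_i(s),b}\rangle .
$$

The function $m_\theta(z,\cdot)$ is concave and piecewise linear. It is positive at $0$ and negative at $1$, so it has a unique zero $s(z)$. Let $-\lambda(z)<0$ be its left derivative there.

Call $z$ *isolating* if $\theta$ is active at $z$, if $z\in\mathcal Z_0$, and if $|m_{\theta'}(z,s(z))|>\ell$ for every type $\theta'$ of $\mathcal F'$.

Fix $\mu$ and condition on all the numbers $\langle\theta,z_{jb}\rangle$. They determine whether $\theta$ is active and, if it is, they determine $i$, $a$ and $s(z)$. Let $\theta'$ be a type of $\mathcal F'$, and let $\theta'_\perp$ be its component orthogonal to $\theta$. Since $\theta'-\theta$ has first coordinate zero,

$$
\langle\theta'-\theta,\theta\rangle^2\le\|\theta'-\theta\|^2(\|\theta\|^2-1),
\qquad\text{so}\qquad
\|\theta'_\perp\|\ge\frac{\|\theta'-\theta\|}{\|\theta\|}\ge\frac rB.
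$$

Condition further on all $z_{jb}$ with $b\ne a$. Then $m_{\theta'}(z,s(z))$ is Gaussian with standard deviation $\sigma\|x_i(s(z))\|\,\|\theta'_\perp\|\ge\sigma r/(\sqrt2B)$. It lies in $[-\ell,\ell]$ with probability at most $2\ell B/(\sigma r)\le1/(4K)$. A union bound over $\theta'$, followed by averaging over $\mu$, gives

$$
\int_{\theta\text{ active}}f_\theta\ \le\ 2\int_{\text{isolating}}f_\theta+2N^{-7}.
\tag{3}
$$

**Step 2: an isolated switch cannot be cancelled.** Let $z$ be isolating, with pair $(i,a)$. Let $v\in\mathcal Z$ have $v_{1a}=v_{ia}=w_1$ and all other entries zero. Every type has first coordinate one, so

$$
m_\vartheta(z+\tau v,s)=m_\vartheta(z,s)+\tau\qquad\text{for all }\vartheta,s,\tau.
$$

Hold the strategy $x_i(s(z))$ fixed and let $\tau$ increase over $[-\ell,\ell]$. Types can enter action $a$ but cannot leave it. The type $\theta$ enters at $\tau=0$, and no type of $\mathcal F'$ enters. Moreover,

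$$
\varphi_\mu(z+\ell yv)=\varphi_\mu(z)\,e^{-\ell^2y^2/\sigma^2}\,e^{y\,\ell\langle\mu-z,v\rangle/\sigma^2},
\qquad
\frac{\ell\,|\langle\mu-z,v\rangle|}{\sigma^2}\le\frac{4\rho\ell}{\sigma^2}\le1 .
$$

Therefore, apart from finitely many points, the function

$$
h_z(y)=e^{\ell^2y^2/\sigma^2}H\big(z+\ell yv,\ x_i(s(z)),\ a\big)
$$

has the form in Lemma B.1, with $g_1(0)=f_\theta(z)$ and $W=W(z)$. Take $n=\lceil10\log N\rceil$ and use $\ell\le\sigma$. This gives

$$
f_\theta(z)\le\frac{O(K\log^4N)}{\ell}\int_{-\ell}^{\ell}\big|H(z+\tau v,x_i(s(z)),a)\big|\,d\tau+O(N^{-3})\,W(z).
\tag{4}
$$

**Step 3: the probe reaches the switch.** Keep the same $z$ and let $|\tau|\le\ell$. There is an action $b$ for which

$$
\phi(s):=\langle\theta,z_{x_i(s),a}-z_{x_i(s),b}\rangle=-\lambda(z)\,(s-s(z)).
$$

With probability at least $1/(2KAA_f^2)$, the probe draws $(i,a,b)$ and has a center within distance $r$ of $\theta$. At the context $z+\tau v$, it then minimizes the absolute value of a function that is within $2\rho r+\ell\le3\rho r$ of $\phi$ on $[0,1]$.

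The minimizer thus satisfies $|\phi(s_0)|\le6\rho r$, that is, $|s_0-s(z)|\le6\rho r/\lambda(z)$. Since $\lambda(z)\le4B\rho$, we also have $r_0/B\le4\rho r/\lambda(z)$. Hence

$$
p_i\big(s(z)\mid z+\tau v\big)\ \ge\ \Omega\!\left(\frac{\lambda(z)}{KAA_f^2\,\rho\,r\log N}\right).
\tag{5}
$$

**Step 4: change of variables.** Let $E_{ia}$ be the set of isolating contexts with pair $(i,a)$. We claim that, for every measurable $F\ge0$,

$$
\int_{E_{ia}}\int_{-\ell}^{\ell}\frac{F(z+\tau v,\,s(z))}{\lambda(z)}\,d\tau\,dz\ \le\ \int\!\!\int_0^1F(z,s)\,ds\,dz .
\tag{6}
$$

To see this, write $z=z^\perp+\alpha v$ with $z^\perp$ orthogonal to $v$, and fix $z^\perp$. Then $s=s(z)$ satisfies $\alpha=-m_\theta(z^\perp,s)$. On the relevant range this relation is strictly increasing and piecewise linear, with $d\alpha=\lambda\,ds$. For fixed $s$, the map $\tau\mapsto\alpha+\tau$ is a translation. These two substitutions prove (6).

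Apply (6) with $F(z,s)=p_i(s\mid z)|H(z,x_i(s),a)|$ and sum over $(i,a)$. By (2) and (5),

$$
\sum_{i,a}\int_{E_{ia}}\int_{-\ell}^{\ell}\big|H(z+\tau v,x_i(s(z)),a)\big|\,d\tau\,dz\ \le\ O(KAA_f^2\rho\,r\log N)\,D .
$$

Finally, integrate (4) over the isolating contexts and use (3). Since $r/\ell=8KB\rho/\sigma^2$, we obtain

$$
\int_{\theta\text{ active}}f_\theta\le O\big(K^3AA_f^2B\rho^2\sigma^{-2}\log^5N\big)\,D+O(N^{-3}).
$$

The coefficient of $D$ is $O(\Gamma/K^2)$. ∎

### B.4 Proof of Proposition 4.4

Write $D_{\xi\xi'}=\|P_q(\mathcal F_\xi)-P_q(\mathcal F_{\xi'})\|_1$ and $\Delta=\mathbb ED_{\xi\xi'}$. Let $\alpha_\xi$ be the probability under $\mathcal F_\xi$ that the type is unresolved and active.

**Unresolved types.** Fix $\xi$ and an unresolved $\theta\in\Theta_\xi$, and let $r=r_q(\theta)>r_0$. The center of the probe is within distance $r$ of $\theta$ with probability at least $1/(2K)$. By the minimality of $r$, the event $\mathrm{dist}(\theta,\Theta_{\xi'})\ge r$ has $q$-probability at least $1/2$. Its $\bar\nu$-probability is therefore at least $1/4$.

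For each $\xi'$ in this event, Lemma 4.3 applies with $D\le3D_{\xi\xi'}$. Average over these $\xi'$, sum over $\theta$, and average over $\xi$ to get

$$
\mathbb E\,\alpha_\xi\le O(\Gamma/K)\,\Delta+O(N^{-2}).
\tag{7}
$$

**Resolved types.** Fix $\xi,\xi'$, and define $f_\theta,f'_\theta$ and $H$ as in (1) for the populations $\mathcal F_\xi,\mathcal F_{\xi'}$. Let $\Psi(z,x)=\sum_\theta(f_\theta-f'_\theta)(z)\,\psi_\theta(z,x)$. Equivalently,

$$
\Psi(z,x)=\mathbb E_{\tilde x}\sum_au(z,\tilde x,a)\big[H(z,\tilde x,a)-H(z,e_1,a)\big].
$$

At $x=\pi_\zeta(Sz)$, the terms involving $H(z,\tilde x,a)$ integrate over $z$ to $V(\mathcal F_\xi,\zeta)-V(\mathcal F_{\xi'},\zeta)$. Exploration plays $e_1$ with probability $1/3$, and a dithered $x^{(j)}$ with probability $1/(6K)$ for each $j$. Hence

$$
\max_\zeta|V(\mathcal F_\xi,\zeta)-V(\mathcal F_{\xi'},\zeta)|\le3D_{\xi\xi'}+\int\max_{x\in\mathcal X_z}|\Psi(z,x)|\,dz,
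\tag{8}
$$

$$
\sum_{j=1}^{2K}\int|\Psi(z,x^{(j)})|\,dz\le O(K)\,D_{\xi\xi'}.
\tag{9}
$$

Assign to each resolved $\theta$ a point $c(\theta)\in\mathcal C$ within distance $2r_0$. Define

$$
\hat\Psi=\sum_{\theta\text{ resolved}}(f_\theta-f'_\theta)\,\psi_{c(\theta)},
\qquad
\mathcal E(z)=\max_{x\in\mathcal X_z}|\Psi(z,x)-\hat\Psi(z,x)| .
$$

The unresolved types contribute at most $\alpha_\xi+\alpha_{\xi'}$ to $\int\mathcal E$, because $\psi_\theta$ vanishes when $\theta$ is inactive. The resolved types contribute $O(N^{-2})$, by parts 1 and 2 of Lemma 4.2.

The function $\hat\Psi(z,x)$ is linear in the vector $(\psi_c(z,x))_{c\in\mathcal C}$. The spanner property gives $|\hat\Psi(z,x)|\le\sum_j|\hat\Psi(z,x^{(j)})|$ on $\mathcal X_z$, and so

$$
\max_{x\in\mathcal X_z}|\Psi(z,x)|\le\sum_j|\Psi(z,x^{(j)})|+(2K+1)\,\mathcal E(z).
$$

Substitute this into (8), take expectations, and use (7) and (9). The result is $O(\Gamma)\Delta+O(KN^{-2})$, and $KN^{-2}\le1/T$. ∎

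### B.5 Proof of Lemma 4.5

For a fixed type, the strategies used in exploration and in the definition of $V$ produce a tie with probability zero. By dominated convergence, $V$ and $P_q$ are continuous in $(\theta,\mu)$, the latter in total variation. So $G_{q,Q}$ is continuous on $\mathcal Y$.

The probability measures $\nu$ on $\mathcal Y$ form a weakly compact convex set. The function $\mathbb E_\nu G_{q,Q}$ is continuous and affine in $\nu$, and convex in $Q$. Fan's minimax theorem [20] therefore gives

$$
\inf_Q\max_{\mathcal Y}G_{q,Q}=\max_\nu\inf_Q\mathbb E_\nu G_{q,Q}.
$$

Fix $\nu$, and let $\bar\nu$ be its marginal on $\Xi$. Let $P_\xi$ and $V_\xi(\zeta)$ be the conditional means of $P_q(\theta,\mu)$ and $V((\theta,\mu),\zeta)$ given $\xi$. Put $\bar P=\mathbb EP_\xi$ and $\tau=\mathrm{TV}(\bar\nu,q)$.

Take $Q(\cdot\mid o)$ to be the posterior of $\xi$ under $\nu$, mixed with a vanishing amount of $q$. This shows that

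$$
\inf_Q\mathbb E_\nu G_{q,Q}\le\mathbb E_{\xi\sim\bar\nu,\,\zeta\sim q}\big[V_\xi(\xi)-V_\xi(\zeta)\big]-\frac{\mathrm{KL}(\bar\nu\|q)+\gamma\,\mathbb E\,\mathrm{KL}(P_\xi\|\bar P)}{\eta}.
\tag{10}
$$

Pinsker's inequality gives $\mathrm{KL}(\bar\nu\|q)\ge2\tau^2$. If $\tau>1/4$, the right-hand side of (10) is at most $1-1/(8\eta)\le0$.

Suppose $\tau\le1/4$. Form the population $\mathcal F_\xi$ by conditioning $\nu$ on $\xi$ and moving $\theta$ to a nearest point of $\Theta_\xi$. By Lemma 4.2, this changes $P_\xi$ and each $V_\xi(\zeta)$ by $O(N^{-2})$. Let $\Delta$ be as in Appendix B.4 for these populations.

The first term of (10) is at most $\tau+\mathbb E[V_\xi(\xi)-V_{\xi'}(\xi)]$, for independent $\xi,\xi'\sim\bar\nu$. By Proposition 4.4, this is at most $\tau+O(\Gamma)\Delta+O(1/T)$. Pinsker's inequality, Jensen's inequality and the triangle inequality give

$$
\mathbb E\,\mathrm{KL}(P_\xi\|\bar P)\ge\tfrac18\big(\mathbb E\|P_\xi-P_{\xi'}\|_1\big)^2\ge\Delta^2/16-O(N^{-4}).
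$$

Since $\eta\ge1/T$, the right-hand side of (10) is at most

$$
\Big(\tau-\frac{2\tau^2}{\eta}\Big)+\Big(O(\Gamma)\Delta-\frac{\gamma\Delta^2}{16\eta}\Big)+O(1/T)\le O\Big(\frac{\eta\Gamma^2}{\gamma}+\frac1T\Big).
$$

This holds for every $\nu$, which proves the lemma. ∎

### B.6 Proof of Theorem 4.6

The claimed bound is $O(\gamma T)$, which is trivial if $\gamma>1/8$. Otherwise, $\eta=\gamma^2/\Gamma^2=\Lambda/(\gamma T)$ lies in $[1/T,1/8]$.

Fix $\pi\in\Pi$. Let $\xi^*$ consist of $\pi$ and a nearest net point for each type in $\Theta^*$. Then $(\xi^*,\theta_t,\mu_t)\in\mathcal Y$ in every round.

Condition on the history and on $(\theta_t,\mu_t)$. By Lemma 4.1, the policy $\pi$ earns at most $V((\theta_t,\mu_t),\xi^*)+O(1/N)$ in expectation. The leader earns at least $\mathbb E_{\zeta\sim q_t}V((\theta_t,\mu_t),\zeta)-\gamma$. By Lemma 4.5, the conditional expected regret of round $t$ is at most

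$$
\gamma+O\Big(\frac{\eta\Gamma^2}{\gamma}+\frac1T\Big)+\frac1\eta\,\mathbb E\log\frac{q_{t+1}(\xi^*)}{q_t(\xi^*)} .
$$

The logarithms telescope to at most $\Lambda$. The total regret is therefore at most

$$
\gamma T+O(T\eta\Gamma^2/\gamma+1)+\Lambda/\eta=O(\gamma T),
$$

as claimed. ∎

## C Appendix for Section 5: Extensions

### C.1 Proof of Corollary 5.1

Fix a finite $\kappa$-net of $\mathcal X$ in the $\ell_1$ norm. Consider the distributions $\hat\omega$ on at most $K$ points of $\mathbb T_\varepsilon$ whose probabilities are multiples of $1/\lceil N\rceil$. Let $\pi_{\hat\omega}(z)$ maximize $\mathbb E_{\theta\sim\hat\omega}U_\theta(z,x)$ over the net of $\mathcal X$. Run Algorithm 1 on the class $\Pi_0=\{\pi_{\hat\omega}\circ S\}$, which has $\log|\Pi_0|=O(Kd\log N)$.

In either case of the corollary, the average over $t$ of the law of $(\theta_t,\mu_t)$ is a product measure. Let $\omega$ be its first marginal. Write $\mathcal U(\omega',\pi)$ for the expected utility of $\pi$ when the type has law $\omega'$ and the mean is drawn independently from the second marginal. Every fixed policy $\pi$ then earns $T\,\mathcal U(\omega,\pi)$ in total.

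Round $\omega$ to some $\hat\omega$ as above. The two can be coupled so that the types are within distance $\varepsilon$, except with probability $K/N\le1/T$. For any policy $\pi$, let $\pi'(z)$ be a net point nearest to $\pi(Sz)$. Then

$$
\mathcal U(\omega,\pi)\le\mathcal U(\hat\omega,\pi')+O(1/T)\le\mathcal U(\hat\omega,\pi_{\hat\omega})+O(1/T)\le\mathcal U(\omega,\pi_{\hat\omega}\circ S)+O(1/T).
$$

The first and last steps use Lemma 4.1. Hence $R(T,\Pi_{\rm all})\le R(T,\Pi_0)+O(1)$, and Theorem 4.6 applies. ∎

### C.2 Proof of Corollary 5.2

Haussler [21] shows that a $[0,1]$-valued class of pseudo-dimension $p$ has, under any probability measure, an $L_1$ cover of radius $\alpha\in(0,1)$ and size at most $e(p+1)(2e/\alpha)^p$. Apply this to each coordinate of $\Pi$ under $\mathcal N(0,\sigma^2I)$.

We obtain a subclass $\Pi_1\subseteq\Pi$ with $\log|\Pi_1|=O(pA\log(A/\alpha))$ in which each $\pi\in\Pi$ has a representative $\pi_1$ with $\mathbb E\|\pi(z)-\pi_1(z)\|_1\le\alpha$. Take $\alpha=\kappa N^{-2}e^{-AA_f/\sigma^2}$.

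By the Cauchy–Schwarz inequality, an event of probability $\beta$ under mean $0$ has probability at most $\sqrt\beta\,e^{\|\mu\|^2/(2\sigma^2)}$ under mean $\mu$. Since $\|\mu\|^2\le AA_f$, we get $\Pr[\|\pi(z)-\pi_1(z)\|_1>\kappa]\le1/N$ for every $\mu\in\mathcal M$.

By the first part of Lemma 4.1, this probability is $O(1/N)$ with $Sz$ in place of $z$. By the second part, $\pi_1\circ S$ earns at least as much as $\pi$ in every round, up to $O(1/N)$ in expectation. Run Algorithm 1 on $\{\pi_1\circ S:\pi_1\in\Pi_1\}$. ∎

### C.3 Proof of Theorem 5.3

For a type $\vartheta$, let $\pi_\vartheta(z)$ be an optimal commitment when ties favor the leader, and let $\mathrm{OPT}_\vartheta(z)$ be its value. It can be found with $A_f$ linear programs [19]. The set $\mathbb T$ is a ball in the affine space $\{\vartheta:\vartheta[1]=1\}$. If it is a single point, the algorithm below never mispredicts and makes no cuts.

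> **Algorithm 2: Learning with a single unknown type**
>
> Maintain an ellipsoid, initially $\mathbb T$, with center $\hat\theta$. For $t=1,\dots,T$:
> 1. With probability $\gamma$, play either a uniformly random vertex or a probe centered at $\hat\theta$, with equal probabilities. Otherwise, play a dithered $\pi_{\hat\theta}(Sz_t)$.
> 2. Let $a$ be the response and let $\hat a=b_{\hat\theta}(z_t,x_t)$. If $a\ne\hat a$, make the ellipsoid update for the cut $\langle\vartheta-\hat\theta,\ (z_t)_{x_t,a}-(z_t)_{x_t,\hat a}\rangle\ge0$.
> 3. While the center is outside $\mathbb T$, make a central cut that retains $\mathbb T$.
>
> After $Cd^2\log N$ cuts, for a large constant $C$, stop updating and keep the last center that was in $\mathbb T$.

**Few mispredictions.** Let $\theta$ be the true type. By Lemma 4.2, all plays are $\varepsilon$-safe with probability $1-O(TN^{-2})$. On that event, the ellipsoid always contains the types within distance $\varepsilon$ of $\theta$. These fill at least a fraction $(\varepsilon/2B)^{d}$ of $\mathbb T$.

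A central cut multiplies the volume by at most $e^{-1/(2d)}$, so on that event the cap on cuts is never reached. The expected number of mispredictions is therefore $O(d^2\log N)$.

**Regret in one round.** Condition on the history and on $\mu_t$. Let $p_t$ and $p_t'$ be the misprediction probabilities when exploring and when not exploring. We claim that

$$
\mathbb E\,\mathrm{OPT}_\theta(z_t)\le\mathbb E\,\mathrm{OPT}_{\hat\theta}(z_t)+O(\Gamma)\,p_t+O(1/N).
$$

If $\|\theta-\hat\theta\|\le r_0$, this follows from Lemma 4.1 with $\pi=\pi_\theta$.

Otherwise, apply Lemma 4.3 to the populations $(\theta,\mu_t)$ and $(\hat\theta,\mu_t)$, with $r=\|\theta-\hat\theta\|$. It shows that $\theta$ is active with probability at most $O(\Gamma)p_t+O(N^{-3})$. The two types disagree at some vertex with probability at most $2Ap_t$. Outside these two events and a null set, $\mathrm{OPT}_\theta$ is attained at a vertex where the types agree, so $\mathrm{OPT}_\theta\le\mathrm{OPT}_{\hat\theta}$. This proves the claim.

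By Lemma 4.1, a dithered $\pi_{\hat\theta}(Sz_t)$ earns at least $\mathbb E\,\mathrm{OPT}_{\hat\theta}(z_t)-O(1/N)$ against $\hat\theta$. Against $\theta$ it earns at most $p_t'$ less. The expected regret of the round is thus at most $\gamma+O(\Gamma)p_t+p_t'+O(1/N)$.

**Total regret.** The misprediction bound gives $\mathbb E\sum_t[\gamma p_t+(1-\gamma)p_t']=O(d^2\log N)$. For $\gamma\le1/2$, it follows that

$$
R(T,\Pi_{\rm all})\le\gamma T+O(\Gamma d^2\log N/\gamma).
$$

Take $\gamma=d\sqrt{\Gamma\log N/T}$. If this exceeds $1/2$, the claimed bound is trivial. ∎
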